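# A short proof of exponential convergence of Sinkhorn's algorithm for weakly log-concave marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conforti, Durmus and Greco proved that Sinkhorn's algorithm for the quadratic cost converges exponentially when the marginals have an asymptotically positive convexity profile. We give a short proof based on one observation: after a quadratic is subtracted, such a potential lies within a dimension-free constant of the supremum of its tangent planes. The weakly log-concave case then follows from the same computation as the strongly log-concave case, with no loss in the constants. We also recover the $L^1$ estimates and refined rates of the original paper, and we treat every value of the regularization parameter. No stochastic calculus is used.

## 1. Results

### Setting

Fix $T>0$ and probability measures $\mu=e^{-U_\mu}dx$ and $\nu=e^{-U_\nu}dx$ on $\mathbb R^d$, with $C^1$ potentials. Let $P_t=e^{t\Delta/2}$. Sinkhorn's iterates and plans are
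$$\varphi^{n+1}=U_\mu+\log P_Te^{-\psi^n},\qquad \psi^{n+1}=U_\nu+\log P_Te^{-\varphi^{n+1}},$$
$$\pi^{k,n}=(2\pi T)^{-d/2}e^{-|x-y|^2/2T-\varphi^k(x)-\psi^n(y)}\,dx\,dy .$$
The Schrödinger potentials $(\varphi^*,\psi^*)$ are a fixed point, and the corresponding plan $\pi^*$ has marginals $\mu,\nu$. Their existence is standard for marginals with finite second moments [15], as ours will be.

The *convexity profile* of $V\in C^1(\mathbb R^d)$ is
$$\kappa_V(r)=\inf_{|x-y|=r}r^{-2}\langle\nabla V(x)-\nabla V(y),x-y\rangle .$$
Call a bounded function $g\in C^2(0,\infty)$ *admissible* if
$$g(0+)=0,\qquad g'(0+)<\infty,\qquad g'\ge0,\qquad 2g''+gg'\le0 .$$
Such a $g$ is concave, and so is $s\mapsto\sqrt s\,g(\sqrt s)$. Write $V\in\mathcal C(a,g)$ if $\kappa_V(r)\ge a-g(r)/r$ for all $r>0$. As in [1], we assume
$$U_\mu\in\mathcal C(\alpha_\mu,g_\mu),\qquad U_\nu\in\mathcal C(\alpha_\nu,g_\nu),\qquad \psi^0+\tfrac{|\cdot|^2}{2T}\in\mathcal C(\alpha_\nu,g_\nu),\tag{A}$$
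with $\alpha_\mu,\alpha_\nu>0$ and $g_\mu,g_\nu$ admissible. The standard start $\varphi^0=0$, $\psi^0=U_\nu$ satisfies the last condition.

The constants of [1] are built from
$$\gamma(a,g)=\Big(\frac{L}{g'(R)}\Big)^2\frac1{a+L},\qquad L=g'(0+),\quad R=\|g\|_\infty\Big(\frac1L+\frac2a\Big),$$
with $\gamma(a,0)=1/a$. For $\zeta\in\{\mu,\nu\}$ put $\gamma_n^\zeta=\gamma(a_n^\zeta,g_\zeta)$. Under (A) alone, $a_n^\zeta=\alpha_\zeta$. If the potentials also satisfy upper bounds, $a_n^\zeta\ge\alpha_\zeta$ is the nondecreasing sequence of [1, Theorem 3], recalled in (9) below. In both cases $\gamma_n^\zeta$ has a limit $\gamma_\infty^\zeta$.

Our proof uses a different constant:
$$\Gamma(V)=\inf_{c>0}\frac{e^{B_c(V)}}c,\qquad B_c(V)=\int_0^\infty r\,(c-\kappa_V(r))_+\,dr .$$

Let $\mathbf W_p$ denote the Wasserstein distance and $H$ the relative entropy. For a given $p$, set
$$\delta_n=\|\nabla\varphi^n-\nabla\varphi^*\|_{L^p(\mu)},\qquad \varepsilon_n=\|\nabla\psi^n-\nabla\psi^*\|_{L^p(\nu)} .$$

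**Theorem.** *Assume (A), and let $p\in\{1,2\}$.*

*(i) For all $n\ge0$,*
$$\begin{aligned}\max\{T\delta_{n+1},\ \mathbf W_p(\pi^{n+1,n},\pi^*)\}&\le\gamma_n^\nu\,\varepsilon_n,\\ \max\{T\varepsilon_{n+1},\ \mathbf W_p(\pi^{n+1,n+1},\pi^*)\}&\le\gamma_{n+1}^\mu\,\delta_{n+1}.\end{aligned}$$
*For $p=2$, also*
$$2H(\pi^*|\pi^{n+1,n})\le\gamma_n^\nu\varepsilon_n^2,\qquad 2H(\pi^*|\pi^{n+1,n+1})\le\gamma_{n+1}^\mu\delta_{n+1}^2 .$$

*(ii) For every $\lambda>\gamma_\infty^\mu\gamma_\infty^\nu/T^2$ there is $C<\infty$ such that, for $n\ge1$,*
$$\delta_n+\varepsilon_n+\mathbf W_p(\pi^{n,n},\pi^*)+\mathbf W_p(\pi^{n+1,n},\pi^*)\le C\lambda^n\varepsilon_0 .$$
*For $p=2$, the same bound holds for $H(\pi^*|\pi^{n,n})^{1/2}+H(\pi^*|\pi^{n+1,n})^{1/2}$. For the standard start, $\varepsilon_0<\infty$.*

*(iii) For every $T>0$, the quantities bounded in (ii) are at most $C\lambda_0^n$ for some $C<\infty$, where*
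$$\lambda_0=\frac K{1+K}<1,\qquad K=\frac{\Gamma(U_\mu)\Gamma(U_\nu)}{T^2}.$$

Iterating (i) gives the product bounds of [1]. With $\Pi_n=\prod_{k<n}\gamma_{k+1}^\mu\gamma_k^\nu/T^2$, they read
$$\varepsilon_n\le\Pi_n\varepsilon_0,\qquad \delta_n\le\frac T{\gamma_n^\mu}\Pi_n\varepsilon_0,\qquad \mathbf W_p(\pi^{n,n},\pi^*)+\mathbf W_p(\pi^{n+1,n},\pi^*)\le(T+\gamma_n^\nu)\Pi_n\varepsilon_0 .$$

### Previous work

Parts (i) and (ii) with $p=1$ are the main theorem of Conforti, Durmus and Greco [1, Theorems 2 and 14]. They obtain $p=2$ only for strongly log-concave marginals [1, Theorems 1 and 12]. Their proof uses reflection coupling twice. One use is Conforti's propagation theorem for Hamilton–Jacobi–Bellman equations [2], which they quote. The other is a comparison of the invariant measures of two diffusions.

The shortest later route I know is that of Chiarini, Conforti, Greco and Tamanini [3], which gives convergence in entropy for every $T>0$. Under (A) it needs a Talagrand inequality and a semiconcavity bound for the iterates, and these again rest on the coupling analysis of [2].

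Del Moral [4] derives rates from log-Sobolev and Talagrand inequalities. Akyildiz, Del Moral and Miguez [5] use Lyapunov functions when the potentials dominate the cost. See [6] for a survey. To my knowledge, these works do not reprove the $L^1$ estimates (i).

### What is new

- **Section 2** proves the main convergence statement [1, Theorem 2] in about a page, in stronger norms. The key is Lemma 1: the measures in (A) are bounded perturbations of strongly log-concave ones. A remark in [2, Section 1] leaves this question open. Such a decomposition was known under the stronger hypothesis of uniform convexity outside a ball; see for example [14].
- **Section 3** obtains the estimates with $L^1$ norms on the right-hand side from a one-dimensional change of variables.
- **Section 4** is needed only for the improved constants under upper bounds. It follows the scheme of [1, 2, 16], and proves the propagation theorem by a maximum principle instead of quoting it.
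- **Section 5** proves (iii), by combining Lemma 1 with an idea from [3].

### Classical tools

For probability measures with a positive $C^1$ density ratio, put $I(\sigma|\rho)=\int|\nabla\log\frac{d\sigma}{d\rho}|^2d\sigma$. Say that $\rho$ satisfies $\mathrm{LSI}(\gamma)$ if $H(\cdot|\rho)\le\frac\gamma2I(\cdot|\rho)$.

- **Bakry–Émery** ([7]; [8, Proposition 3.1] for nonsmooth potentials). If $V-\frac c2|\cdot|^2$ is finite and convex, with $c>0$, then $\rho\propto e^{-V}$ satisfies $\mathrm{LSI}(1/c)$.
- **Holley–Stroock** [9]. Changing the potential by a function of oscillation at most $B$ multiplies the LSI constant by at most $e^B$.
- **Otto–Villani** [10]. $\mathrm{LSI}(\gamma)$ implies $\mathbf W_2^2(\cdot,\rho)\le2\gamma H(\cdot|\rho)$.
- **Localization** [11], used only in Section 3. Let $u_1,u_2$ be continuous integrable functions on $\mathbb R^d$ with positive integrals. Then there are points $x_0,x_1$ and a positive affine function $\ell$ on $(0,1)$ such that $\int_0^1u_i((1-t)x_0+tx_1)\,\ell(t)^{d-1}dt>0$ for $i=1,2$.

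## 2. The main argument

**Lemma 1.** *Let $V\in C^1$ and $B=B_c(V)<\infty$. There is a function $\bar V$ such that $\bar V-\frac c2|\cdot|^2$ is convex and $V\le\bar V\le V+B$.*

*Proof.* Put $W=V-\frac c2|\cdot|^2$. For $y=x+re$ with $|e|=1$ and $r\ge0$,
$$\begin{aligned}W(y)-W(x)-\langle\nabla W(x),y-x\rangle&=\int_0^r\langle\nabla W(x+se)-\nabla W(x),e\rangle\,ds\\&\ge\int_0^rs\,(\kappa_V(s)-c)\,ds\ \ge\ -B .\end{aligned}$$
So every tangent plane of $W$ lies below $W+B$. The supremum $\bar W$ of these planes is convex, and $W\le\bar W\le W+B$. Take $\bar V=\bar W+\frac c2|\cdot|^2$. ∎

Suppose that $\Gamma(V)<\infty$ and $\rho\propto e^{-V}$. By Lemma 1, $\rho$ has Gaussian tails. By Bakry–Émery and Holley–Stroock, it satisfies $\mathrm{LSI}(\Gamma(V))$. Write $m(\cdot)$ for the mean. Otto–Villani then gives, for $\sigma$ with a positive $C^1$ density and finite second moment,
$$|m(\sigma)-m(\rho)|^2\le\mathbf W_2^2(\sigma,\rho)\le2\Gamma(V)H(\sigma|\rho)\le\Gamma(V)^2I(\sigma|\rho).\tag{1}$$

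**Lemma 2.** *If $V\in\mathcal C(a,g)$ with $a>0$ and $g$ admissible, then $\Gamma(V)\le\frac2ae^{\|g\|_\infty^2/a}$ and $\Gamma(V)\le\gamma(a,g)$.*

*Proof.* For $0\le\theta<a$ we have $B_{a-\theta}(V)\le\int_0^\infty(g(r)-\theta r)_+\,dr$. The choice $\theta=a/2$ gives the first bound. The choice $\theta=0$ gives the second when $g=0$.

Otherwise we may assume $g'(R)>0$, and we take $\theta=g(R)/R$. By concavity, $g'(R)\le\theta\le\|g\|_\infty/R=aL/(a+2L)$. Hence
$$\frac1{a-\theta}\le\frac{a+2L}{a(a+L)}\le\frac L{g'(R)}\cdot\frac1{a+L}.$$
The graph of $g$ lies above the line $\theta r$ on $(0,R]$ and below it afterwards. Since $g$ is nondecreasing and $g/2\le-g''/g'$ on $(0,R]$,
$$B_{a-\theta}(V)\le\int_0^Rg-\frac{Rg(R)}2\le\frac12\int_0^Rg\le\log\frac L{g'(R)} .$$
Exponentiate and multiply the two estimates. ∎

### The iterates are convex perturbations of the marginal potentials

Set $\Phi_n=\varphi^n+|\cdot|^2/2T$ and $\Psi_n=\psi^n+|\cdot|^2/2T$, and define $\Phi_*,\Psi_*$ likewise. Put
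$$\Lambda V(x)=\log\int e^{\langle x,y\rangle/T-V(y)}\frac{dy}{(2\pi T)^{d/2}},\qquad \rho_x^V(dy)\propto e^{\langle x,y\rangle/T-V(y)}dy .$$
When it is finite, $\Lambda V$ is smooth and convex, with
$$\nabla\Lambda V(x)=m(\rho_x^V)/T,\qquad\nabla^2\Lambda V(x)=\operatorname{Cov}(\rho_x^V)/T^2 .\tag{2}$$
The algorithm becomes
$$\Phi_{n+1}=U_\mu+\Lambda\Psi_n,\qquad\Psi_{n+1}=U_\nu+\Lambda\Phi_{n+1}.$$
The pair $(\Phi_*,\Psi_*)$ satisfies the same equations. We may take them to hold everywhere, because a convex function that is finite almost everywhere is finite everywhere.

Adding a convex function cannot decrease $\kappa$, so it cannot increase $\Gamma$. Therefore all the iterates are finite, and for $n\ge1$ or $n=*$,
$$\Gamma(\Phi_n)\le\Gamma(U_\mu)<\infty,\qquad\Gamma(\Psi_n)\le\Gamma(U_\nu)<\infty .\tag{3}$$
For the same reason, (1) holds for every $\rho=\rho_x^V$, with the constant $\Gamma(V)$. In particular,
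$$|m(\rho_{x'}^V)-m(\rho_x^V)|^2\le2\Gamma(V)H(\rho_{x'}^V|\rho_x^V)\le\Gamma(V)^2|x-x'|^2/T^2 .\tag{4}$$
By (2), it follows that $\nabla\Lambda V$ is Lipschitz and that
$$\operatorname{Cov}(\rho_x^V)\preceq\Gamma(V)\,\mathrm{Id}.\tag{5}$$
For the standard start, $\nabla\psi^0(y)-\nabla\psi^*(y)=y/T-\nabla\Lambda\Phi_*(y)$ is therefore Lipschitz, so $\varepsilon_0<\infty$.

### The contraction for $p=2$

We have $\pi^{n+1,n}=\mu(dx)\rho_x^{\Psi_n}(dy)$ and $\pi^*=\mu(dx)\rho_x^{\Psi_*}(dy)$. Apply (1) with $\rho=\rho_x^{\Psi_n}$ and $\sigma=\rho_x^{\Psi_*}$, and integrate against $\mu(dx)$. By (2), and because the second marginal of $\pi^*$ is $\nu$,
$$T^2\delta_{n+1}^2\le\int\mathbf W_2^2(\rho_x^{\Psi_n},\rho_x^{\Psi_*})\,\mu(dx)\le2\Gamma(\Psi_n)H(\pi^*|\pi^{n+1,n})\le\Gamma(\Psi_n)^2\varepsilon_n^2 .\tag{6}$$
The integral in (6) also bounds $\mathbf W_2^2(\pi^{n+1,n},\pi^*)$, since the plans can be coupled with the same first coordinate. The other half-step is symmetric, with $\Gamma(\Phi_{n+1})$ in place of $\Gamma(\Psi_n)$.

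By Lemma 2, this proves (i) for $p=2$ and $a_n^\zeta=\alpha_\zeta$. Iteration gives (ii). The $L^2$ and $\mathbf W_2$ errors dominate the $L^1$ and $\mathbf W_1$ errors. So we have proved [1, Theorem 2]: all these errors decay exponentially whenever
$$T^2>\gamma(\alpha_\mu,g_\mu)\,\gamma(\alpha_\nu,g_\nu).$$
This is the threshold that the argument of [1] yields. The formula displayed there has $g'(0)$ in place of $g'(0)^2$ in its numerators. Part (iii) gives exponential convergence under either reading.

## 3. The contraction for $p=1$

For strongly convex $V$, the next lemma follows from the asymmetric Brascamp–Lieb inequality [12].

**Lemma 3.** *Let $\rho\propto e^{-V}$ with $\Gamma(V)<\infty$. Let $\sigma=f\rho$ be a probability measure with finite first moment, where $f>0$ is $C^1$. Then*
$$\mathbf W_1(\sigma,\rho)\le\Gamma(V)\int|\nabla\log f|\,d\sigma .$$

*Proof.* Fix $c$ with $B=B_c(V)<\infty$, and put $\gamma=e^{B/2}/c$. It suffices to prove the inequality with the constant $\gamma$. Suppose that it fails. By Kantorovich duality there is a 1-Lipschitz function $h$ which, after adding a constant, satisfies
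$$\int h\,d\rho<0<\int(hf-\gamma|\nabla f|)\,d\rho .$$
By localization, both inequalities also hold for a probability measure $\tau$ on a segment, with density proportional to $\ell^{d-1}e^{-V}$. Since $f>0$,
$$\operatorname{Cov}_\tau(h,f)>\gamma\int|\nabla f|\,d\tau .\tag{7}$$
In particular the segment is not a point. Parametrize it by arclength and write $\tau=e^{-v(s)}ds$. As $-\log\ell$ is convex, $v'(t)-v'(s)\ge(t-s)\kappa_V(t-s)$ for $s<t$. Also
$$\begin{aligned}\operatorname{Cov}_\tau(h,f)&=\iint_{s<t}(h(t)-h(s))(f(t)-f(s))\,\tau(ds)\tau(dt)\le\int|f'(x)|J(x)\,dx,\\ J(x)&=\iint_{s<x<t}(t-s)\,e^{-v(s)-v(t)}\,ds\,dt .\end{aligned}$$

Fix $x$ and substitute $w=s+t-x$ and $z=(x-s)(t-x)$. This map is injective on $\{s<x<t\}$, its Jacobian is $t-s$, and $w\in(s,t)$. The pairs $\{s,t\}$ and $\{x,w\}$ have a common midpoint $o$, and
$$\frac d{dr}\big[v(o+\tfrac r2)+v(o-\tfrac r2)\big]\ge\tfrac12r\kappa_V(r).$$
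Since $(t-s)^2-(w-x)^2=4z$, we obtain
$$v(s)+v(t)-v(x)-v(w)\ge\frac12\int_{|w-x|}^{t-s}r\kappa_V(r)\,dr\ge cz-\frac B2 .$$
Consequently
$$J(x)\le e^{B/2}e^{-v(x)}\int e^{-v(w)}dw\int_0^\infty e^{-cz}dz=\gamma e^{-v(x)} .$$
This contradicts (7). ∎

Apply Lemma 3 with $\rho=\rho_x^{\Psi_n}$ and $\sigma=\rho_x^{\Psi_*}$, and integrate against $\mu$ as before. For $p=1$ this gives
$$\max\{T\delta_{n+1},\mathbf W_1(\pi^{n+1,n},\pi^*)\}\le\int\mathbf W_1(\rho_x^{\Psi_n},\rho_x^{\Psi_*})\,\mu(dx)\le\Gamma(\Psi_n)\,\varepsilon_n .\tag{8}$$
The other half-step is symmetric. With Lemma 2, this completes the proof of (i) and (ii) when $a_n^\zeta=\alpha_\zeta$.

## 4. Improved constants under upper bounds

Suppose in addition that
$$\langle\nabla U_\mu(x)-\nabla U_\mu(y),x-y\rangle\le\omega_\mu(|x-y|^2).$$
Here, for some $\beta_\mu>0$, the function $\omega_\mu(s)-\beta_\mu s$ is continuous, concave, nondecreasing and zero at $0$. The sequence of [1] is defined by
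$$\begin{gathered}a_0^\nu=\alpha_\nu,\qquad a_{n+1}^\nu=\alpha_\nu+\frac{F_{a_n^\nu}^{-1}(2)}{2T^2},\\ F_a(s)=\omega_\mu(s)+\frac s{T^2a}+\frac{\sqrt s}{Ta}\,g_\nu\Big(\frac{\sqrt s}{Ta}\Big).\end{gathered}\tag{9}$$
In the notation of [1], $a_n^\nu=\alpha_{\nu,n}+1/T$. An upper bound for $U_\nu$ defines $a_n^\mu$ symmetrically, starting from $a_1^\mu=\alpha_\mu$.

The function $F_a$ is a concave increasing bijection of $[0,\infty)$. It decreases with $a$, and $F_a(s)\ge\beta_\mu s$. So $a_n^\nu$ is nondecreasing and bounded, and the same holds for $a_n^\mu$.

By (6), (8) and Lemma 2, it remains to prove
$$\Psi_n\in\mathcal C(a_n^\nu,g_\nu),\qquad\Phi_{n+1}\in\mathcal C(a_{n+1}^\mu,g_\mu)\qquad(n\ge0).\tag{10}$$
Part (ii) then follows because the constants $\Gamma(\Psi_n)$ and $\Gamma(\Phi_{n+1})$ are finite, and their product is eventually below $\lambda T^2$.

The first of the two lemmas below is Conforti's propagation theorem [2]. We prove it by a two-point maximum principle in the style of [13].

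**Lemma 4.** *If $g$ is admissible and $W\in\mathcal C(0,g)$, then $-\log P_te^{-W}\in\mathcal C(0,g)$ for all $t>0$.*

*Proof.* The function $e^{-W}$ is $C^1$, and it is at most $Ce^{C|x|}$ because $g$ is bounded. Hence $b=\nabla\log P_te^{-W}$ is continuous for $t\ge0$ and smooth for $t>0$, and
$$\partial_tb=\tfrac12\Delta b+(\nabla b)b .$$
We have $\nabla b=t^{-2}\Sigma-t^{-1}\mathrm{Id}$, where $\Sigma$ is the covariance of the law with potential $W+|\cdot-x|^2/2t$. This potential has profile at least $1/t-L$, where $L=g'(0+)$. So (5) gives
$$\nabla b\preceq\frac L{1-Lt}\,\mathrm{Id}\qquad(Lt<1).$$
This proves the lemma if $L=0$. Otherwise, by the semigroup property, it suffices to consider $t\le1/(2L)$. There $\nabla b\preceq2L\,\mathrm{Id}$, and hence $\langle b(x),x\rangle\le C(1+|x|^2)$.

For $x\ne y$ put $r=|x-y|$, $e=(x-y)/r$, $D=b(x)-b(y)$, and
$$Z(t,x,y)=\langle D,e\rangle-g(r).$$
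The function $Z$ extends continuously by $0$ to the diagonal. It satisfies $Z\le2Lr$, and $Z\le0$ at $t=0$. We must show that $Z\le0$ throughout.

At a given point, complete $e$ to an orthonormal basis $e,e_2,\dots,e_d$. Using second derivatives along straight lines in $\mathbb R^{2d}$, set
$$\mathcal A=\tfrac12\partial_{(e,-e)}^2+\tfrac12\sum_{i\ge2}\partial_{(e_i,e_i)}^2+b(x)\cdot\nabla_x+b(y)\cdot\nabla_y .$$
The direction of $x-y$ is locally constant along these lines. Therefore
$$(\partial_t-\mathcal A)Z=2g''+g'\langle D,e\rangle-\frac{|D|^2-\langle D,e\rangle^2}r\le2g''+g'(g+Z)\le g'Z .$$

Let $\chi=e^{Nt}(1+|x|^2+|y|^2)$, with $N$ so large that $(\partial_t-\mathcal A)\chi>L\chi$. If $Z$ is positive somewhere, then $Z/\chi$ attains a maximum $\eta>0$ at a point with $t>0$ and $x\ne y$. This point maximizes $Z-\eta\chi$, so there
$$0\le(\partial_t-\mathcal A)(Z-\eta\chi)<LZ-L\eta\chi=0,$$
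a contradiction. ∎

The second lemma is the Cramér–Rao argument of [1, 2].

**Lemma 5.** *Let $V\in\mathcal C(a,g)$ with $a>0$ and $g$ admissible. Suppose that $\langle\nabla V(x)-\nabla V(y),x-y\rangle\le F(|x-y|^2)$, where $F$ is a concave increasing bijection of $[0,\infty)$. Then $\operatorname{Cov}(\rho_x^V)\succeq\frac12F^{-1}(2)\,\mathrm{Id}$ for all $x$.*

*Proof.* Fix a direction, and condition $\rho_x^V$ on a line in that direction. Let $X,X'$ be independent with the conditional density $e^{-v}$. This density has Gaussian tails, and $v'$ grows at most linearly. Integration by parts and Jensen's inequality give
$$2=\mathbb E\big[(v'(X)-v'(X'))(X-X')\big]\le\mathbb E\,F(|X-X'|^2)\le F(2\operatorname{Var}X).$$
The variance in the chosen direction is at least the average of these conditional variances. ∎

*Proof of (10).* Suppose that $\Psi_n\in\mathcal C(a,g_\nu)$ with $a=a_n^\nu$. Put $W=\Psi_n-\frac a2|\cdot|^2$. Completing the square,
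$$\Lambda\Psi_n(x)=\frac{|x|^2}{2T^2a}+\big(\log P_{1/a}e^{-W}\big)\Big(\frac x{Ta}\Big)+\text{const}.$$
By Lemma 4, $\Phi_{n+1}=U_\mu+\Lambda\Psi_n$ satisfies the hypothesis of Lemma 5 with $F=F_a$. By (2),
$$\nabla^2\Lambda\Phi_{n+1}\succeq\frac{F_a^{-1}(2)}{2T^2}\,\mathrm{Id}.$$
Thus $\Psi_{n+1}\in\mathcal C(a_{n+1}^\nu,g_\nu)$. The induction for $\Phi_n$ is the same, starting from $\Phi_1\in\mathcal C(\alpha_\mu,g_\mu)$. ∎

If $\Psi_0=U_\nu+\Lambda\Phi_0$ with $\Phi_0\in\mathcal C(\alpha_\mu,g_\mu)$, the second induction can start at index $0$. This is the indexing of [1, Theorem 12], and it does not change the limits.

**The strongly log-concave threshold.** Let $\alpha_\zeta\mathrm{Id}\preceq\nabla^2U_\zeta\preceq\beta_\zeta\mathrm{Id}$, where $\beta_\zeta\le\infty$. Then (9) reads $a_{n+1}^\nu=\alpha_\nu+(T^2\beta_\mu+1/a_n^\nu)^{-1}$. Hence
$$\frac1{\gamma_\infty^\nu}=a_\infty^\nu=\frac12\Big(\alpha_\nu+\sqrt{\alpha_\nu^2+4\alpha_\nu/(T^2\beta_\mu)}\Big),$$
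and symmetrically for $\mu$. Equivalently, $k_\zeta(Ta_\infty^\zeta)=T$ for the increasing functions
$$k_\mu(u)=\frac u{\alpha_\mu}-\frac1{\beta_\nu u},\qquad k_\nu(u)=\frac u{\alpha_\nu}-\frac1{\beta_\mu u}.$$
Put $A_\zeta=\alpha_\zeta^{-1}+\beta_\zeta^{-1}$ and $\theta=\sqrt{A_\nu/A_\mu}$. Then
$$k_\mu(\theta)=k_\nu(1/\theta)=\frac{(\alpha_\mu\alpha_\nu)^{-1}-(\beta_\mu\beta_\nu)^{-1}}{\sqrt{A_\mu A_\nu}},$$
which is the threshold of [1, Theorem 1]. For $T$ above it, $Ta_\infty^\mu>\theta$ and $Ta_\infty^\nu>1/\theta$. So $\gamma_\infty^\mu\gamma_\infty^\nu<T^2$, and (ii) gives that theorem.

## 5. Every $T>0$

We prove (iii), using only Section 2. The first estimate below is the stability bound of [3] in dual form. Two-step entropy recursions also appear in [4].

Put $E_{2n}=H(\pi^*|\pi^{n,n})$ and $E_{2n+1}=H(\pi^*|\pi^{n+1,n})$. For $n\ge1$, the functions $\Phi_n-\Phi_*$ and $\Psi_n-\Psi_*$ have Lipschitz gradients by (4). So $\delta_n,\varepsilon_n<\infty$, and for $k\in\{n,n+1\}$,
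$$E_{k+n}=\int(\Phi_k-\Phi_*)\,d\mu+\int(\Psi_n-\Psi_*)\,d\nu<\infty .\tag{11}$$

Fix $j=2n\ge4$ and write $\rho_x=\rho_x^{\Psi_n}$. Then
$$\pi^{n,n}=\mu'(dx)\rho_x(dy)=\nu(dy)\rho_y^{\Phi_n}(dx),\qquad\mu'=e^{\Phi_{n+1}-\Phi_n}\mu .$$
By (4) and (5), $\mu'$ has a finite second moment.

*First estimate.* Let $h=\Psi_n-\Psi_*$. Jensen's inequality, (3) and (4) give, for all $x,x'$,
$$\begin{aligned}(\Phi_*-\Phi_{n+1})(x)=\log\int e^h\,d\rho_x&\ge\int h\,d\rho_{x'}-H(\rho_{x'}|\rho_x)\\&\ge\int h\,d\rho_{x'}-\frac{\Gamma(U_\nu)}{2T^2}|x-x'|^2 .\end{aligned}$$
Integrate against an optimal coupling of $\mu$ and $\mu'$. By (11) and (1),
$$E_{j+1}\le\frac{\Gamma(U_\nu)}{2T^2}\mathbf W_2^2(\mu',\mu)\le KH(\mu'|\mu).\tag{12}$$

*Second estimate.* By (11), $E_{j-1}-E_j=\int(\Psi_{n-1}-\Psi_n)\,d\nu=H(\pi^{n,n}|\pi^{n,n-1})$. Use the chain rule for entropy, then (1) and (2) for the conditional laws, then (1) for $\mu$:
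$$\begin{aligned}E_{j-1}-E_j&=H(\mu'|\mu)+\int H(\rho_x^{\Psi_n}|\rho_x^{\Psi_{n-1}})\,\mu'(dx)\\&\ge H(\mu'|\mu)+\frac{T^2}{2\Gamma(U_\nu)}I(\mu'|\mu)\ \ge\ \Big(1+\frac1K\Big)H(\mu'|\mu).\end{aligned}\tag{13}$$

Together, (12) and (13) give $E_{j+1}\le K\lambda_0(E_{j-1}-E_j)$. Exchanging the marginals gives the same inequality for odd $j$. Since $K(1-\lambda_0)=\lambda_0$, it can be rewritten as
$$E_{j+1}+KE_j\le\lambda_0\,(E_j+KE_{j-1})\qquad(j\ge4).$$
Hence $E_j\le C\lambda_0^j$. The first two inequalities of (6), and their counterparts for the other half-step, turn this into the bound $C\lambda_0^n$ for the gradients and the Wasserstein distances. ∎

## References

1. G. Conforti, A. Durmus, G. Greco, *Quantitative contraction rates for Sinkhorn's algorithm: beyond bounded costs and compact marginals*, arXiv:2304.04451.
2. G. Conforti, *Weak semiconvexity estimates for Schrödinger potentials and logarithmic Sobolev inequality for Schrödinger bridges*, Probab. Theory Related Fields (2024), arXiv:2301.00083.
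3. A. Chiarini, G. Conforti, G. Greco, L. Tamanini, *A semiconcavity approach to stability of entropic plans and exponential convergence of Sinkhorn's algorithm*, arXiv:2412.09235.
4. P. Del Moral, *A contraction theory for Sinkhorn and Schrödinger bridges via log-Sobolev inequalities*, arXiv:2503.15963.
5. O. D. Akyildiz, P. Del Moral, J. Miguez, *On the contraction properties of Sinkhorn semigroups*, arXiv:2503.09887.
6. P. Del Moral, A. Jasra, *New trends in the stability of Sinkhorn semigroups*, arXiv:2601.12633.
7. D. Bakry, M. Émery, *Diffusions hypercontractives*, Séminaire de Probabilités XIX (1985).
8. S. Bobkov, M. Ledoux, *From Brunn–Minkowski to Brascamp–Lieb and to logarithmic Sobolev inequalities*, Geom. Funct. Anal. 10 (2000).
9. R. Holley, D. Stroock, *Logarithmic Sobolev inequalities and stochastic Ising models*, J. Stat. Phys. 46 (1987).
10. F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000). For general densities: S. Bobkov, I. Gentil, M. Ledoux, *Hypercontractivity of Hamilton–Jacobi equations*, J. Math. Pures Appl. 80 (2001).
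11. L. Lovász, M. Simonovits, *Random walks in a convex body and an improved volume algorithm*, Random Structures Algorithms 4 (1993).
12. E. Carlen, D. Cordero-Erausquin, E. Lieb, *Asymmetric covariance estimates of Brascamp–Lieb type and related inequalities for log-concave measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).
13. B. Andrews, J. Clutterbuck, *Proof of the fundamental gap conjecture*, J. Amer. Math. Soc. 24 (2011).
14. Y.-A. Ma, Y. Chen, C. Jin, N. Flammarion, M. Jordan, *Sampling can be faster than optimization*, Proc. Natl. Acad. Sci. USA 116 (2019).
15. M. Nutz, *Introduction to Entropic Optimal Transport*, lecture notes, Theorem 4.2.
16. S. Chewi, A.-A. Pooladian, *An entropic generalization of Caffarelli's contraction theorem via covariance inequalities*, C. R. Math. 361 (2023).
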